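\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}
\newtheorem{eje}[teo]{Examples}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma^q_1(w)}
\newcommand{\Gi}{\Gamma^{q,\infty}(w)}

\begin{document}
\title{A short proof of the normability theorem for the Lorentz spaces $\G$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mart\'\i n and Soria proved that the Lorentz space $\G$ is a Banach space exactly when $w$ belongs to $R_q$, the class of restricted weak-type weights for the Hardy operator. We give a short and self-contained proof, which consists in computing one integral in two ways. It covers all exponents $1\le q<\infty$ and all weights at once, and it produces an equivalent norm, with explicit constants, written in terms of the maximal function.
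\end{abstract}

\noindent
{\bf Mathematics Subject Classification:} 46E30, 26D10

\medskip\noindent
{\bf Keywords:} Lorentz spaces, normability, Hardy operator, concave majorant.

\section{Introduction}

Whether a weighted Lorentz space can be normed is usually decided by an inequality for the Hardy operator on decreasing functions (see \cite{AM}, \cite{Sa}, \cite{CGS}, \cite{So}, and \cite{GS} for another approach). For the restricted weak-type inequality, whose weights form Neugebauer's class $R_q$ (\cite{Ne}), the corresponding spaces $\G$ were found by Mart\'\i n and Soria (\cite[Theorem 2.14]{MS}). Our purpose is to give a simpler proof of their theorem.

The substantial part is that $R_q$ implies normability. The proof in \cite{MS}, the only one we know for $q>1$, starts from the case $q=1$ in \cite{CGS} and replaces $W(t)^{1/q}$, where $W$ is the primitive of $w$, by a concave function. It then separates three cases according to the behavior of this function at $0$ and $\infty$, and relies on a smoothing lemma, embedding theorems from \cite{CPSS}, two inequalities from \cite{Ne} and, in the last case, a second regularization. We replace instead $W(x^{1/q})$ by a concave function. With this choice the functional of the space becomes \emph{exactly} an $L^q$ norm of the subadditive quantities $\int_0^tf^*$, and none of those steps is needed.
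\medskip

Section 2 contains the complete proof. In section 3 we read off the form of the equivalent norm and the best constant in the embedding $\G\subset\Gi$, and we give some examples.
\medskip

Throughout, $1\le q<\infty$, monotonicity is understood in the wide sense, and $0\cdot\infty=0$. By a weight we mean a measurable $w\ge0$ on $(0,\infty)$, not zero a.e., with $W(t)=\int_0^tw(s)\,ds<\infty$ for all $t>0$; the value $W(\infty)$ is the limit. For a measurable function $f$ on $\R^n$, $f^*$ is the decreasing rearrangement of $|f|$, and $f^{**}(t)=t^{-1}\int_0^tf^*(s)\,ds$ is the maximal function. The only substantive fact about rearrangements that we use is (see \cite[Chapter 2, Proposition 3.3]{BS})
\begin{equation}\label{sup}
\int_0^tf^*(s)\,ds=\sup_{|E|\le t}\int_E|f(x)|\,dx,\qquad 0\le t\le\infty .
\end{equation}

\section{Normability of $\G$}

We first recall the spaces and the weights involved, and then state two elementary formulas and a lemma.

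\begin{defin}
The spaces $\G$ and $\Gi$ consist of the measurable functions on $\R^n$, identified when equal a.e., for which
$$
\|f\|_{\G}=\bigg(\int_0^\infty f^*(t)\,(f^{**}(t))^{q-1}w(t)\,dt\bigg)^{1/q}
$$
and
$$
\|f\|_{\Gi}=\sup_{t>0}f^{**}(t)\,W(t)^{1/q},
$$
respectively, are finite. As in \cite{MS}, embeddings are continuous, and to say that $\G$ is a Banach space means that it is a linear space with a complete norm equivalent to $\|\cdot\|_{\G}$.
\end{defin}

\begin{defin}
We write $w\in R_q$ if there is a constant $A$ such that
\begin{equation}\label{rq}
\frac{W(s)}{s^q}\le A\,\frac{W(r)}{r^q},\qquad 0<r\le s<\infty .
\end{equation}
In that case $A\ge1$, and $W(t)>0$ for every $t>0$.
\end{defin}

If $g:(0,\infty)\to[0,\infty]$ is decreasing, then $\{g>y\}$ is an interval with endpoints $0$ and $\lambda_g(y)=|\{g>y\}|\in[0,\infty]$. Tonelli's theorem therefore gives, for every measurable $h\ge0$,
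\begin{equation}\label{cake}
\int_0^\infty g(t)h(t)\,dt=\int_0^\infty\int_0^{\lambda_g(y)}h(t)\,dt\,dy .
\end{equation}
The second formula concerns the decreasing function $g=f^*(f^{**})^{q-1}$:
\begin{equation}\label{chain}
\int_0^r g(t)\,qt^{q-1}\,dt=\bigg(\int_0^rf^*(t)\,dt\bigg)^q,\qquad 0\le r\le\infty .
\end{equation}
This is the chain rule, since the integrand on the left is $qF^{q-1}F'$ a.e., with $F(t)=\int_0^tf^*$. (If $f^*$ is not integrable near $0$, both sides are infinite for $r>0$.)

\begin{lem}\label{major}
If $w$ satisfies \eqref{rq}, there is a decreasing function $u\ge0$ such that $V(t)=\int_0^tu(s)\,qs^{q-1}\,ds$ satisfies
$$
W(t)\le V(t)\le(1+A)W(t),\qquad 0\le t\le\infty .
$$
\end{lem}

\begin{proof}
The function
$$
\psi(x)=\inf_{r>0}W(r)\Big(1+\frac{Ax}{r^q}\Big),\qquad x>0,
$$
is concave and increasing, being an infimum of increasing affine functions. Let $0<t<\infty$. We have $W(t)\le W(r)$ if $r\ge t$, and $W(t)\le AW(r)t^q/r^q$ if $r<t$, so $W(t)\le\psi(t^q)$. The choice $r=t$ gives $\psi(t^q)\le(1+A)W(t)$. In particular $\psi(0^+)=0$, so $\psi$ is the integral of its right derivative $\psi'$, which is nonnegative and decreasing. With $u(t)=\psi'(t^q)$ we get $V(t)=\psi(t^q)$. The case $t=\infty$ follows by taking limits.
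\end{proof}

We can now prove the theorem.

\begin{teo}[Mart\'\i n and Soria]\label{main}
For $1\le q<\infty$ and any weight $w$, the following statements are equivalent:

\medskip\noindent
(a) $\G$ is a Banach space.

\medskip\noindent
(b) $\G\subset\Gi$.

\medskip\noindent
(c) $w\in R_q$.
\end{teo}

\begin{proof}
Write $\|f\|=\|f\|_{\G}$ and $g=f^*(f^{**})^{q-1}$. By \eqref{cake},
\begin{equation}\label{dist}
\|f\|^q=\int_0^\infty W(\lambda_g(y))\,dy .
\end{equation}
Note also that $\|\chi_E\|^q=W(|E|)$.

\medskip
(a) $\Rightarrow$ (c). An equivalent norm provides a constant $C$, independent of $m$, with $\|\sum_{k=1}^m f_k\|\le C\sum_{k=1}^m\|f_k\|$. Given $r\le s$, cut a set of measure $s$ into $m=\lceil s/r\rceil\le 2s/r$ pieces of measure at most $r$. Applied to their characteristic functions, the inequality gives $W(s)^{1/q}\le 2C(s/r)W(r)^{1/q}$.

\medskip
(b) $\Rightarrow$ (c). If $|E|=r\le s$, then $\chi_E^{**}(s)=r/s$. Hence an embedding with constant $C$ gives $(r/s)W(s)^{1/q}\le CW(r)^{1/q}$.

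\medskip
(c) $\Rightarrow$ (b). Fix $t>0$. By \eqref{rq} and the monotonicity of $W$, we have $W(t)\min(r,t)^q/t^q\le AW(r)$ for all $r\in[0,\infty]$. Using \eqref{chain}, \eqref{cake} and \eqref{dist}, in this order,
\begin{equation}\label{weak}
\begin{aligned}
(f^{**}(t))^qW(t)&=\frac{W(t)}{t^q}\int_0^tg(s)\,qs^{q-1}\,ds\\
&=\frac{W(t)}{t^q}\int_0^\infty\min(\lambda_g(y),t)^q\,dy\le A\|f\|^q .
\end{aligned}
\end{equation}

\medskip
(c) $\Rightarrow$ (a). Take $u$ and $V$ from Lemma~\ref{major}, and set
$$
N(f)=\bigg(\int_0^\infty g(t)\,u(t)\,qt^{q-1}\,dt\bigg)^{1/q}.
$$
Both $g$ and $u$ are decreasing, so we may apply \eqref{cake} to either of them. Applying it to $g$ gives $N(f)^q=\int_0^\infty V(\lambda_g(y))\,dy$, and so, by \eqref{dist},
\begin{equation}\label{equiv}
\|f\|\le N(f)\le(1+A)^{1/q}\|f\| .
\end{equation}
Applying it to $u$, and using \eqref{chain}, gives
\begin{equation}\label{norm}
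N(f)=\bigg(\int_0^\infty\bigg(\int_0^{\lambda_u(y)}f^*(t)\,dt\bigg)^qdy\bigg)^{1/q}.
\end{equation}
From \eqref{norm}, \eqref{sup} and Minkowski's inequality we obtain, for finite or countable sums,
\begin{equation}\label{tri}
|f|\le\sum_k|f_k|\ \text{ a.e.}\quad\Longrightarrow\quad N(f)\le\sum_kN(f_k).
\end{equation}
Moreover, $N$ is homogeneous, and by \eqref{weak} and \eqref{equiv} it vanishes only when $f=0$ a.e. Thus $\G$ is a linear space and $N$ is an equivalent norm on it.

Finally, suppose that $\sum_kN(f_k)<\infty$, and let $h=\sum_k|f_k|$. Then $N(h)<\infty$ by \eqref{tri}, so $h^{**}(1)<\infty$ by \eqref{weak}, and $h$ is finite a.e. Hence $f=\sum_kf_k$ converges a.e., and \eqref{tri} shows that $f\in\G$ and $N(f-\sum_{k\le m}f_k)\le\sum_{k>m}N(f_k)\to0$. So $N$ is complete.
\end{proof}

\begin{obs}
The tools above are classical. Lemma~\ref{major} is the concave majorant of a quasi-concave function (\cite[Chapter 2, Proposition 5.10]{BS}), taken in the variable $x=t^q$; see \cite{Si} for a systematic study of such cones of functions. The comparison \eqref{equiv} is Hardy's lemma, which is used for the same purpose in \cite{MS}. For $q=1$, passing to an equivalent decreasing weight is the known way to norm the space (see \cite{CGS} and \cite[Remark 2.8]{MS}). Formula \eqref{chain} underlies the usual proof of Hardy's inequality, and the integrals of $(f^{**})^q$ and $f^*(f^{**})^{q-1}$ against two weights were compared by Neugebauer in \cite{Ne}. Our contribution is to take the majorant in the variable $t^q$, so that these tools yield the identity \eqref{norm}.
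\end{obs}

\section{Equivalent norms and constants}

The results of this section are by-products of the proof. For $q=1$, the space $\G$ is the classical Lorentz space $\Lambda^1(w)$. In that case part (i) below is a version, with a measure in place of a weight, of the description by means of $f^{**}$ in \cite[Theorem 3.1]{MS}, and part (iii) is due to Lorentz (\cite{Lo}).

\begin{cor}\label{cons}
Let $w\in R_q$, and let $A$ be the least constant in \eqref{rq}.

\medskip\noindent
(i) There exist a Borel measure $\mu\ge0$ on $(0,\infty)$ and a constant $c\ge0$ such that
$$
\|f\|_{\G}^q\le\int_{(0,\infty)}(f^{**}(t))^q\,d\mu(t)+c\,\|f\|_{L^1}^q\le(1+A)\|f\|_{\G}^q .
$$

\noindent
(ii) The best constant in the embedding $\G\subset\Gi$ is $A^{1/q}$.

\medskip\noindent
(iii) If $w(t)/t^{q-1}$ is decreasing, then $\|\cdot\|_{\G}$ is itself a norm.
\end{cor}

\begin{proof}
For (i), let $\nu$ be the image of Lebesgue measure under the map $\lambda_u:(0,\infty)\to[0,\infty]$. Put $d\mu(t)=t^q\,d\nu(t)$ on $(0,\infty)$ and $c=\nu(\{\infty\})=\lim_{t\to\infty}u(t)$. By \eqref{norm}, the middle expression equals $N(f)^q$, and \eqref{equiv} applies. In (ii), the upper bound is \eqref{weak}, and the lower bound is the proof of (b) $\Rightarrow$ (c). For (iii) we can take $u(t)=w(t)/(qt^{q-1})$, and then $N=\|\cdot\|_{\G}$.
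\end{proof}

We end with three weights to which Corollary~\ref{cons}~(iii) applies, so that \eqref{norm} computes $\|f\|_{\G}$ exactly.

\begin{eje}
(i) If $w(t)=qt^{q-1}$, then $\mu=0$ and $c=1$, so $\|f\|_{\G}=\|f\|_{L^1}$. The $L^1$ term, which leads to separate cases in \cite{MS}, comes here from the levels $y$ with $\lambda_u(y)=\infty$.

\medskip\noindent
(ii) If $w(t)=qt^{q-1}\chi_{(0,1)}(t)$, then $\mu$ is the unit mass at $1$ and $c=0$. We obtain $\|f\|_{\G}=\int_0^1f^*(t)\,dt$, the norm of $L^1+L^\infty$.

\medskip\noindent
(iii) If $w=1$ and $q>1$, then $d\mu=\frac{q-1}{q}\,dt$ and $c=0$, and \eqref{norm} is the familiar identity
$$
\int_0^\infty f^*(t)(f^{**}(t))^{q-1}\,dt=\frac{q-1}{q}\int_0^\infty(f^{**}(t))^q\,dt .
$$
\end{eje}

\end{document}
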